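\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rmN}{\operatorname{N}}
\newcommand{\rmD}{\mathrm D}
\newcommand{\Dsm}{\mathrm D^{\rm sm}}
\newcommand{\uSO}{\mathbf{SO}}
\newcommand{\Wq}{\mathrm W_q}
\newcommand{\hWq}{\widehat{\mathrm W}_q}
\newcommand{\ti}{^\times}

\begin{document}

\title[Springer's Theorem via Pfaffians]{Springer's Odd Degree Theorem over LG Rings via Pfaffians}
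\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the theorem of Gille and Neher that Springer's Odd Degree Theorem holds over LG rings. The isotropic vector is given by a Pfaffian formula, without induction on the degree. As applications of the method, we obtain Springer's Theorem for \'etale algebras and the norm principles of Scharlau and Knebusch over all LG rings.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An anisotropic quadratic form $q$ over a field $k$ stays anisotropic over every extension of odd degree. Springer \cite{Sp} proved this by lifting an isotropic vector over $k[X]/(P)$ to a polynomial vector $v(X)$, and replacing $P$ by a factor of $q(v(X))/P$ of smaller odd degree. Over a ring this step is delicate: the cofactor needs an invertible leading coefficient, and $v(X)$ has to remain unimodular modulo the cofactor. Gille and Neher \cite[Thm.~9.1]{GN3} recently carried it out over LG rings, a class that includes all semilocal rings. They represent the vectors for which the step works by a scheme, using parabolic subgroups of $\uSO(q)$ and Weil restrictions, and show that this scheme has a rational point.

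In this note we replace the descent on the degree by a formula. From the literature we need two basic properties of LG rings, the Chevalley--Warning theorem and elementary facts on quadratic modules. We use no result of \cite{GN3}, and we do not assume Springer's Theorem for fields. The contents are as follows.
\smallskip

{\em Springer's Theorem}, \S\ref{sec:move} and \S\ref{sec:springer}.
Let $(M,q)$ be a quadratic space over $R$, and let $S=R[X]/(P)$ with $P$ monic of odd degree $d$. To $v=\sum_{i<d}v_iX^i\in M_S$ we attach the alternating $d\times d$ matrix $A$ formed by the coefficients of
\[
 (Y-X)\; q\Big(\frac{v(X)-v(Y)}{X-Y}\Big) \mod \big(P(X),P(Y)\big).
\]
Since $d$ is odd, the signed Pfaffians of the submatrices $A^{(i)}$, obtained by deleting row and column $i$, form a vector in the kernel of $A$. We deduce in \ref{pf} that
\[
 q_S(v)=0\quad\Longrightarrow\quad q\Big(\sum_{i}(-1)^i\Pf(A^{(i)})\,v_i\Big)=0 .
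\]
It remains to make the vector on the right unimodular. For this we move $v$ in a polynomial family, made of two stereographic projections and a scaling. If $\rank M\ge3$, the family passes through every isotropic vector over each residue field of $R$, however small, \ref{move}. One explicit vector and the definition of an LG ring then finish the proof, \ref{proof-a}. The same moving lemma gives Witt cancellation, and with it the rank $2$ case and the remaining assertions of the theorem.

For a split algebra $S$, the matrix $A$ and its Pfaffians occur in work of Fanelli, Gruson and Perrin \cite[\S2.2]{FGP} on rational curves in complex quadrics, see \ref{rem}. We are not aware of an earlier use of them to prove Springer's Theorem.
\smallskip

{\em \'Etale algebras and norm principles}, \S\ref{sec:etale}--\S\ref{sec:kneb}.
These sections are not needed for Springer's Theorem. They treat the other two principal results of \cite{GN3}, the norm principles of Scharlau and Knebusch, and extend them from semilocal rings to LG rings. Here the underlying arguments are the classical ones of \cite{Sch} and \cite{Knb}. Our contribution is that the general position statements they require follow quickly from \ref{lg} and \ref{move}.

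\section{Preliminaries}\label{sec:prelim}

\subsection{LG rings}\label{lgr}
Rings and algebras are commutative and unital. We call $R$ an {\em LG ring} if a polynomial in $R[Z_1,\dots,Z_n]$ takes a unit value on $R^n$ as soon as it takes a non-zero value on $(R/\mathfrak m)^n$ for each maximal ideal $\mathfrak m$. Semilocal rings are LG by the Chinese Remainder Theorem. For an LG ring $R$ we use the following results of Estes and Guralnick.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every finite $R$--algebra is an LG ring \cite[Cor.~2.3]{EG}.
\item Every finite projective $R$--module of constant rank is free \cite[Thm.~2.10]{EG}.
\end{enumerate}
Given finitely many finite projective modules, $R$ is a finite product of rings over which all of them have constant rank. Working on one factor at a time, we may therefore suppose that they are free.

A {\em test field} is an $R$--algebra which is a finite field or an algebraically closed field.

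\begin{lem}\label{lg}
Let $R$ be an LG ring and let $p_1,\dots,p_r\in R[Z_1,\dots,Z_n]$. Suppose that for each test field $K$ some $p_i$ takes a non-zero value on $K^n$. Then $(p_1(z),\dots,p_r(z))$ is unimodular for some $z\in R^n$.
\end{lem}

\begin{proof}
The polynomial $p=\sum_iT_ip_i$, with new variables $T_i$, takes a non-zero value over each finite residue field. Over an infinite residue field $k$ it is a non-zero polynomial, since $\overline k$ is a test field, so it takes a non-zero value over $k$ too. Hence $p$ takes a unit value over $R$.
\end{proof}

\subsection{Quadratic spaces}\label{qs}
Our terminology is that of \cite{GN3}. A {\em quadratic module} $(M,q)$ is a finite projective module with a quadratic form. We write $b(v,w)=q(v+w)-q(v)-q(w)$ and $\rad(q)=\{v: q(v)=0=b(v,M)\}$. The form $q$ is {\em regular} if $b$ identifies $M$ with $M^*$. It is {\em nonsingular}, and $(M,q)$ is a {\em quadratic space}, if $\rad(q_K)=0$ for every $R$--field $K$. If $q_0$ is regular, then $q_0\perp q$ is nonsingular if and only if $q$ is.

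A vector $v$ is {\em isotropic} if it is unimodular and $q(v)=0$. We call $v$ {\em smooth} if $b(v,M)=R$. The form $q$ is {\em isotropic} if it vanishes on a faithful direct summand of $M$. Over an LG ring this means, by \ref{lgr}(b), that there is an isotropic vector. We denote the hyperbolic plane by $\HH$, and use the following standard facts.
\begin{enumerate}[label={\rm(\alph*)}]
\item In a quadratic space an isotropic vector $e$ is smooth, as one sees over the residue fields. If $b(e,z)=1$ and $f=z-q(z)e$, then $(e,f)$ is a {\em hyperbolic pair}: $q(e)=q(f)=0$ and $b(e,f)=1$. It spans an orthogonal summand $\HH$.
\item If $q$ is regular and vanishes on a free direct summand $U$ of rank $r$, then $q\cong\HH^r\perp q'$, where $q'$ is the form induced on $U^\perp/U$ \cite[I, (3.6)]{Bae}. In particular $q\perp -q\cong\HH^n$ if $M$ is free of rank $n$.
\item A quadratic space of constant rank $\ge2$ over an LG ring contains a regular plane. For fields see \cite[\S7]{EKM}; in general apply \ref{lg} to the Gram determinant of two vectors. Hence a space of even rank is regular, and a space of odd rank is $q_0\perp\langle a\rangle$ with $q_0$ regular and $a\in R\ti$.
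\item A quadratic space of dimension $\ge 3$ over a test field is isotropic, by Chevalley--Warning in the finite case. It therefore contains a hyperbolic pair $(e,f)$ and a vector $g$ orthogonal to $e$ and $f$ with $q(g)\ne0$.
\end{enumerate}

\subsection{One-generated algebras}\label{one}
Let $S=R[x]$ be a one-generated algebra which is finite locally free of constant degree $d$, and let $P$ be the characteristic polynomial of $x$. The map $R[X]/(P)\to S$ is a surjection of projective modules of the same rank, hence an isomorphism. So every $v\in M_S$ equals $v(x)$ for a unique polynomial vector
\[ v(X)=v_0+v_1X+\dots+v_{d-1}X^{d-1},\qquad v_i\in M. \]
We let $t\colon S\to R$ be the coefficient of $x^{d-1}$, and write $\rmN=\rmN_{S/R}$ for the norm. The following transfer computation goes back to Scharlau \cite{Sch}.

\begin{lem}\label{transfer}
Let $R$ be an LG ring, let $d=2m+1$, and let $q$ be regular of rank $n$. Then $t\circ q_S\cong\HH^{mn}\perp q$ as forms over $R$. If $x\in S\ti$, then also $t\circ(xq_S)\cong\HH^{mn}\perp\rmN(x)q$.
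\end{lem}

\begin{proof}
For $j=0,1$ we have $t\circ(x^jq_S)=\tau_j\otimes q$, where $\tau_j(s,s')=t(x^jss')$. The Gram matrix of $\tau_0$ has ones on the antidiagonal and zeros above it, so $\det\tau_j=(-1)^m\rmN(x)^j$. The form $\tau_j$ vanishes on the span $U$ of $1,\dots,x^{m-1}$. Comparing determinants, the form it induces on the rank one module $U^\perp/U$ is $\langle\rmN(x)^j\rangle$. Now apply \ref{qs}(b) to $U\otimes M$.
\end{proof}

\section{Moving isotropic vectors}\label{sec:move}

For $z,v$ in a quadratic module we put
\[ \rho_z(v)=q(z)\,v-b(v,z)\,z,\qquad\text{so that}\qquad q(\rho_z(v))=q(z)^2q(v). \]
This is the reflection in $z$ with its denominator cleared. If $q(v)=0$, then $z\mapsto\rho_z(v)$ is the usual parametrization of the quadric by the lines through $v$.

\begin{lem}[Moving Lemma]\label{move}
Let $(M,q)$ be a free quadratic module over an LG ring $R$ such that $\rad(q_K)$ has codimension $\ge3$ for all test fields $K$, for example a quadratic space of rank $\ge 3$. Let $v,w$ be smooth isotropic vectors.
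\begin{enumerate}[label={\rm(\alph*)}]
\item For some $z\in M$, the vector $u=\rho_z(v)$ satisfies $b(u,v),\,b(u,w)\in R\ti$.
\item We have $w=\mu\,\rho_y\rho_z(v)$ for some $\mu\in R$ and $y,z\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
\[ b(u,v)=-b(v,z)^2,\qquad b(u,w)=q(z)\,b(v,w)-b(v,z)\,b(w,z). \]
By \ref{lg}, applied to the product, we may assume that $R$ is a test field. If $b(v,w)=0$, take $z$ outside the two hyperplanes $v^\perp$ and $w^\perp$. Otherwise $v$ and $w$ span a hyperbolic plane. Its orthogonal complement has codimension $2$, so is not contained in $\rad(q)$, and hence contains $g$ with $q(g)\ne0$. Take $z=w+g$. Then $b(u,v)=-b(v,w)^2$ and $b(u,w)=q(g)\,b(v,w)$.

(b) With $u$ as in (a) we have $\rho_w(u)=-b(u,w)\,w$.
\end{proof}

Witt cancellation over LG rings is proven in \cite{GN2}. It also follows at once from \ref{move}, by an argument that is well known over fields, see for example \cite{Ko}.

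\begin{cor}[Witt cancellation]\label{witt}
Let $q_1,q_2$ be nonsingular forms and let $q_0$ be a regular form over an LG ring. If $q_1\perp q_0\cong q_2\perp q_0$, then $q_1\cong q_2$.
\end{cor}

\begin{proof}
We may assume that the ranks are constant and that $\rank q_1\ge1$. Adding $-q_0$ and using \ref{qs}(b), we reduce to $q_0=\HH$. Then there are isotropic vectors $v,w$ in $q_1\perp\HH$ with $q_1\cong v^\perp/Rv$ and $q_2\cong w^\perp/Rw$. Choose $u$ as in \ref{move}(a). The module $\{u,v\}^\perp$ maps isometrically onto both $v^\perp/Rv$ and $u^\perp/Ru$, and likewise for $u$ and $w$. Hence $q_1\cong u^\perp/Ru\cong q_2$.
\end{proof}

\section{Springer's Odd Degree Theorem for LG rings}\label{sec:springer}

We come to our main topic, the following theorem of Gille and Neher \cite[Thm.~9.1]{GN3}. Earlier versions, for local or semilocal rings, are due to Panin--Rehmann \cite{PR}, Panin--Pimenov \cite{PP}, Scully \cite{Scu} and Gille--Neher \cite{GN1}.

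In the statement, $\hWq(R)$ is the Grothendieck group of regular quadratic modules and $\Wq(R)$ is its quotient by the hyperbolic ones. A reductive group scheme is called isotropic if it has a subgroup $\GG_m$.

\begin{thm}[Springer's Odd Degree Theorem]\label{springer}
Let $R$ be an LG ring, let $S$ be a one-generated, finite locally free $R$--algebra of odd degree, and let $(M,q)$ be a quadratic space over $R$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $q_S$ is isotropic, so is $q$. Equivalently, if $\uSO(q)_S$ is isotropic, so is $\uSO(q)$.
\item
\begin{enumerate}[label={\rm(\roman*)}]
\item If $q_1$ is regular and $q_S$ contains $(q_1)_S$, then $q$ contains $q_1$.
\item If $q'$ is nonsingular and $q_S\cong q'_S$, then $q\cong q'$.
\item The maps $\hWq(R)\to\hWq(S)$ and $\Wq(R)\to\Wq(S)$ are injective.
\end{enumerate}
\end{enumerate}
\end{thm}

We prove (a) in \ref{proof-a} and (b) in \ref{proof-b}. By \ref{lgr} and \ref{one} we can assume that $M$ is free and that $S=R[X]/(P)$ with $P$ monic of degree $d=2m+1$. The case $d=1$ is trivial, so let $m\ge1$.

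\subsection{The Pfaffian vector}\label{pfv}
Here and in \ref{pf} the ring $R$ and the form $q$ can be arbitrary. For $\ell\in S^*=\operatorname{Hom}_R(S,R)$ and $v\in M_S$ we put $\ell(v)=\sum_i\ell(x^i)v_i\in M$, and we define $x\ell\in S^*$ by $(x\ell)(s)=\ell(xs)$. A polynomial $G=\sum g_{ij}X^iY^j\in R[X,Y]$ defines a bilinear form on $S^*$,
\[ G[\ell,\ell']=\textstyle\sum_{i,j} g_{ij}\,\ell(x^i)\,\ell'(x^j). \]
Interchanging $X$ and $Y$ transposes this form. Moreover $(XG)[\ell,\ell']=G[x\ell,\ell']$ and $(YG)[\ell,\ell']=G[\ell,x\ell']$. For $v\in M_S$ let
\[ \Delta=\frac{v(X)-v(Y)}{X-Y}\in M[X,Y],\qquad A_v=(Y-X)\,q(\Delta)\in R[X,Y]. \]
Choose a bilinear form $\beta$ on $M$ with $\beta(u,u)=q(u)$ for all $u$, and put $C=\beta(\Delta,v(Y))$. Since $\Delta$ is symmetric in $X$ and $Y$, we have
\begin{align}
 C(X,Y)-C(Y,X)&=\beta\big(\Delta,\,v(Y)-v(X)\big)=A_v, \label{eq1}\\
 \beta\big(v(X),v(Y)\big)&=q\big(v(Y)\big)+(X-Y)\,C. \label{eq2}
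\end{align}
By \eqref{eq1}, the bilinear form $A_v[\cdot,\cdot]$ is alternating. Let $A$ be its matrix in the basis $\ell_0,\dots,\ell_{2m}$ dual to $1,x,\dots,x^{2m}$, and let $A^{(i)}$ be $A$ without row and column $i$. We define
\[ F(v)=\textstyle\sum_{i=0}^{2m}(-1)^i\Pf(A^{(i)})\,v_i\in M. \]
The coordinates of $F(v)$ are polynomials over $R$ in those of $v$, and the construction commutes with base change.

\begin{lem}\label{pf}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $q_S(v)=0$, then $q(F(v))=0$.
\item Let $(e,f)$ be a hyperbolic pair in $M$, let $g\in M$ be orthogonal to $e$ and $f$, and put $c=q(g)$. Then $w=e+x^mg-cx^{2m}f\in M_S$ is isotropic, and $F(w)=\pm c^{m+1}f$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Evaluating \eqref{eq2} at $[\ell,\ell]$ and using \eqref{eq1} gives, for every $\ell\in S^*$,
\[ q\big(\ell(v)\big)=\ell(1)\,\ell\big(q_S(v)\big)+C[x\ell,\ell]-C[\ell,x\ell]=A_v[x\ell,\ell]. \]
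Take $\ell=\sum_j(-1)^j\Pf(A^{(j)})\,\ell_j$, so that $\ell(v)=F(v)$. This $\ell$ lies in the kernel of $A=(a_{ij})$. Indeed, $\sum_j(-1)^ja_{ij}\Pf(A^{(j)})$ is the row expansion of the Pfaffian of the matrix obtained from $A$ by repeating row and column $i$, and this Pfaffian is zero. Hence $q(F(v))=0$.

(b) Clearly $q_S(w)=0$ and $b(w,f)=1$. For this vector, $\Delta$ is the sum of $\frac{X^m-Y^m}{X-Y}\,g$ and a multiple of $f$. Therefore
\[ A_w=c\,(Y^m-X^m)\,\frac{X^m-Y^m}{X-Y}=c\sum_{i=0}^{m-1}\big(X^iY^{2m-1-i}-X^{2m-1-i}Y^i\big). \]
As no exponent reaches $d$, the matrix $A$ is the coefficient matrix of this polynomial. Its last row and column vanish, and $A^{(2m)}$ is antidiagonal with entries $\pm c$. So $\Pf(A^{(i)})=0$ for $i<2m$, and $F(w)=\pm c^m w_{2m}=\pm c^{m+1}f$.
\end{proof}

\subsection{Proof of Theorem~\ref{springer}(a)}\label{proof-a}
The ring $S$ is LG by \ref{lgr}(a), so $M_S$ contains an isotropic vector $v$. By \ref{qs}(a), $\rank M\ge2$.
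\smallskip

{\em Rank $\ge3$.} Consider the polynomial map of free $R$--modules
\[ \Phi\colon S\oplus M_S\oplus M_S\to M,\qquad \Phi(\mu,y,z)=F\big(\mu\,\rho_y\rho_z(v)\big). \]
By \ref{pf}(a), $q$ vanishes on all values of $\Phi$. Let $K$ be a test field. By \ref{qs}(d) and \ref{pf}(b), there is an isotropic vector $w\in M\otimes S_K$ with $F(w)\ne0$. The Moving Lemma for the semilocal ring $S_K=S\otimes_RK$ shows that $w=\mu\,\rho_y\rho_z(v_K)$ for some $(\mu,y,z)$ over $K$. Thus $\Phi$ takes a non-zero value over $K$. By \ref{lg} it takes a unimodular value over $R$, and this is an isotropic vector of $q$.
\smallskip

{\em Rank $2$.} Now $q$ is regular and $q_S\cong\HH_S$. Composing with $t$ gives $\HH^{2m}\perp q\cong\HH^{2m}\perp\HH$ by \ref{transfer}. Hence $q\cong\HH$ by \ref{witt}.
\smallskip

{\em The group version.} It suffices to see that, over an LG ring, $q$ is isotropic if and only if $\uSO(q)$ is. A hyperbolic plane in $M$ gives a subgroup $\uSO(\HH)\cong\GG_m$. Conversely, a subgroup $\GG_m$ decomposes $M$ into weight spaces $M_j$, which we may assume to be free. The action is faithful, so $M_j\ne0$ for some $j\ne0$. For $u\in M_j$ we have $q(u)=T^{2j}q(u)$ in $R[T,T^{-1}]$, whence $q(u)=0$. \qed

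\subsection{Proof of Theorem~\ref{springer}(b)}\label{proof-b}
The deduction from (a) is the standard one. We assume that all ranks over $R$ are constant, and use Witt cancellation over $R$ and over $S$.

(i) If $p$ is nonsingular and $p_S$ contains $\HH_S^r$, then $p$ contains $\HH^r$. Indeed, for $r\ge1$ we have $p\cong\HH\perp p'$ by (a). By cancellation $p'_S$ contains $\HH_S^{r-1}$, and we continue with $p'$. Applying this to $p=q\perp-q_1$ and $r=\rank q_1$, we get $q\perp-q_1\cong\HH^r\perp p''\cong q_1\perp p''\perp-q_1$ for some $p''$. Now cancel $-q_1$.

(ii) In even rank $q'$ is regular, and (i) applies. In odd rank write $q'=q_0\perp\langle a'\rangle$ with $q_0$ regular. Then $q\cong q_0\perp\langle a\rangle$ by (i), and cancellation over $S$ gives $a/a'=s^2$ with $s\in S\ti$. Hence $(a/a')^d=\rmN(s)^2$. As $d$ is odd, $a/a'$ is a square in $R$.

(iii) If two regular forms become equal in $\hWq(S)$, they become isometric over $S$ by cancellation, and (ii) applies. If a regular form $q$ of rank $n$ vanishes in $\Wq(S)$, then $q_S\perp\HH(U)\cong\HH(U')$ for the hyperbolic spaces of some finite projective $S$--modules $U,U'$. Comparing ranks, $n$ is even and $U'\cong U\oplus S^{n/2}$ by \ref{lgr}. So $q_S\cong\HH_S^{n/2}$ by cancellation, and $q\cong\HH^{n/2}$ by (ii). \qed

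\subsection{Remarks}\label{rem}
(a) Let $R$ be a field, let $P$ have distinct roots $a_1,\dots,a_d\in R$, and let $u_i=v(a_i)$ be isotropic. In the basis of $S^*$ given by the evaluations at the $a_i$, the off-diagonal entries of $A_v$ are $b(u_i,u_j)/(a_i-a_j)$. Up to a scalar, this is the matrix of \cite[\S2.2]{FGP}. A vector $(\lambda_i)$ in its kernel gives a rational curve $\sum_i\lambda_iu_i/(X-a_i)$ on the quadric. For general $u_i$ this curve has the even degree $d-1$, and $F(v)$ represents its point at $X=\infty$. The role of parity for rational curves on quadrics is also visible in Koll\'ar's \cite[Thm.~1]{Ko}.

(b) Vectors similar to the one in \ref{pf}(b), and the distinction between finite and infinite residue fields in \ref{lg}, are already used in the degree-lowering proofs, see \cite{PR}, \cite[Lem.~2.3]{GN1} and \cite[\S9]{GN3}.

\section{\'Etale algebras}\label{sec:etale}

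A finite \'etale algebra need not be one-generated if $R$ has small residue fields. The next lemma repairs this by an extension of odd degree. For semilocal rings, results of this kind are in \cite[Prop.~7.3]{BFP} and \cite[\S3]{GN3}.

\begin{lem}\label{gen}
Let $R$ be an LG ring, let $S$ be finite \'etale of degree $d\ge1$, and let $a\in S\ti$. There are an $S$--algebra $S'$, free of odd rank $n$, and a unit $s\in S'$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $S'$ is \'etale over $R$ and $S'=R[x]$ for $x=as^2$, and
\item every residue field of $S'$ has at least $5$ elements.
\end{enumerate}
If all residue fields of $R$ are infinite, one can take $S'=S$.
\end{lem}

\begin{proof}
If all residue fields are infinite, there are no finite test fields, and we put $n=1$. Otherwise fix an odd $n$ such that $(Q-1)/2>2\sqrt Q+nd+6$ for all $Q\ge2^n$. We look for $S'=S[X]/(h)$ with $h$ monic of degree $n$. With $x=as^2$, the element
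\[ \det\big(\Tr_{S'/R}(x^{i+j})\big)_{0\le i,j<nd}\;\cdot\;\rmN_{S'/R}\big(x(x^6-1)\big) \]
is a polynomial over $R$ in the coordinates of $h$ and $s$. Suppose it is a unit. Then the $x^i$, $0\le i<nd$, are a basis of $S'$ and the trace form is regular, which gives (i). Also (ii) holds, because a unit in a field with at most $4$ elements is a sixth root of unity. By \ref{lg} we may thus assume that $R$ is a test field $K$.

If $K$ is algebraically closed, choose $h$ separable. Then $S'\cong K^{nd}$, every unit is a square, and a general $x$ will do. If $K$ is finite, choose $h$ irreducible over each factor of $S$. Then $S'=\prod_iL_i$ with fields $L_i$ of cardinality $Q_i\ge2^n$. We pick the components $x_i\in a(L_i\ti)^2$ one after the other. Of the at least $(Q_i-1)/2$ candidates, at most $2\sqrt{Q_i}$ lie in a proper subfield of $L_i$, at most $6$ are sixth roots of unity, and at most $nd$ are roots of the minimal polynomial over $K$ of an earlier component. Take any other candidate. The resulting $x$ generates the \'etale algebra $S'$, and $x(x^6-1)$ is a unit.
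\end{proof}

Applying Theorem~\ref{springer} to the algebra $S'$ obtained for $a=1$ yields the following corollary. It is proven in \cite[\S9]{GN3} when $R$ is semilocal or has only infinite residue fields.

\begin{cor}\label{etale}
Over any LG ring, the conclusions of Theorem~\ref{springer} also hold if $S$ is finite \'etale of odd degree. \qed
\end{cor}

\section{Scharlau's Norm Principle}\label{sec:scharlau}

The following is due to Scharlau \cite{Sch} for fields of characteristic $\ne2$, and to Gille and Neher \cite[\S10]{GN3} for semilocal rings.

\begin{thm}\label{scharlau}
Let $(M,q)$ be a quadratic space over an LG ring $R$, let $S$ be finite \'etale, and let $u\in S\ti$. If $uq_S\cong q_S$, then $\rmN_{S/R}(u)\,q\cong q$.
\end{thm}

\begin{proof}
We may assume that the ranks are constant. Suppose $r=\rank M$ is odd. The half-discriminant of $q_S$ is a unit, well defined modulo squares \cite[IV, (3.1)]{Knu}, and scaling by $u$ multiplies it by $u^r$. So $u$ is a square, and hence so is its norm.

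If $r$ is even, $q$ is regular. Replacing $(S,u)$ by $(S\times R,(u,1))$ if necessary, we may assume that $S$ has odd degree. Next we replace $(S,u)$ by the pair $(S',x)$ given by \ref{gen} for $a=u$. This preserves the hypothesis and changes the norm by a square. Now $S=R[x]$ has degree $2m+1$ and $xq_S\cong q_S$. By \ref{transfer}, $\HH^{mr}\perp\rmN(x)q\cong\HH^{mr}\perp q$, and we conclude by \ref{witt}.
\end{proof}

\section{Knebusch's Norm Principle}\label{sec:kneb}

Let $\rmD(q)=q(M)\cap R\ti$, and let $\Dsm(q)$ be the set of unit values of $q$ on smooth vectors. The two sets agree if $q$ is regular. Throughout this section,
\[ E=\rmD(q),\qquad\text{or}\qquad E=\Dsm(q)\ \text{ and }\ \rank M\ge4 . \]
We write $E^{[j]}$ for the set of products of $j$ elements of $E$. It is stable under multiplication by squares of units, hence under inversion, and $E^{[j]}\subset E^{[j+2]}$.

The following theorem is \cite[Thm.~11.1]{GN3} when $R$ is semilocal. See \cite{Knb} for fields, and \cite{OPZ,Za} for earlier results over rings.

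\begin{thm}\label{kneb}
Let $(M,q)$ be a quadratic space over an LG ring $R$, let $S$ be finite \'etale of degree $d\ge1$, and let $a\in\rmD(q_S)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\rmN_{S/R}(a)\in E^{[j]}$ for some $j\equiv d\pmod 2$.
\item Suppose that all residue fields of $R$ are infinite. Then one can take $j=2d$ for even $d$ and $j=2d+1$ for odd $d$. If $a\in\Dsm(q_S)$, one can take $j=d$.
\end{enumerate}
\end{thm}

The proof is given in \ref{kneb-proof}. Its main step is Knebusch's induction, in the form used in \cite[\S11]{GN3}. The Moving Lemma takes the place of the Knebusch functors of that paper.

\begin{lem}\label{kneb-gen}
Let $R$ be an LG ring, let $(M,q)$ be a free quadratic space of rank $\ge3$, and let $S=R[x]$ be as in {\rm\ref{one}}. If $x\in\Dsm(q_S)$, then $\rmN(x)\in E^{[d]}$.
\end{lem}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. For $w\in M_S$, let $Q_w$ be the quotient in the division of $Xq(w(X))-1$ by $P$. It has degree $\le d-1$, and its coefficient of $X^{d-1}$ is $q(w_{d-1})$. For $m,m'\in M$ put
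\[ \Psi(w,m,m')=q(w_{d-1})\cdot b(w_{d-1},m')\cdot\Res\big(Q_w,\,b(w(X),m)\big). \]
Here both arguments of the resultant have formal degree $d-1$, and the middle factor is omitted if $E=\rmD(q)$. We claim that $\Psi$ takes a unit value at a triple with $q_S(w)=x^{-1}$.

Over a test field $K$, take $e,f,g$ as in \ref{qs}(d). If $\rank M\ge4$, we can take $g$ in a regular plane orthogonal to $e$ and $f$, and $m'$ in this plane with $b(g,m')\ne0$. Let $m=f$ and
\[ w=e+\big(x^{-1}-q(g)x^{2d-2}\big)f+x^{d-1}g. \]
Then $q(w)=x^{-1}$, $w_{d-1}\in g+Kf$ and $b(w(X),m)=1$. So $w$ is smooth and $\Psi(w,m,m')\ne0$.

To pass to $R$, choose a smooth $v\in M_S$ with $q_S(v)=x^{-1}$. Then $(v,1)$ is a smooth isotropic vector of $q_S\perp\langle-x^{-1}\rangle$. Over any field, the radical of this form meets $M$ trivially, so has codimension $\ge3$. For variable $(\mu,y,z)$ write
\[ \mu\,\rho_y\rho_z(v,1)=(w',s),\qquad r=\rmN(s),\qquad W=s^\sharp w', \]
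where $s^\sharp$ is the adjugate of $s$, a polynomial in $s$ with $ss^\sharp=r$. Then $W$ and $r$ are polynomial in $(\mu,y,z)$, and $q_S(W)=r^2x^{-1}$. By \ref{move}(b) for the ring $S_K$, the pair $(w',s)$, and hence $(W,r)$, takes the value $(w,1)$ found above. The claim follows from \ref{lg}, applied to the polynomial $r^k\,\Psi(W/r,m,m')$ with $k>\deg\Psi$.

For a triple as in the claim we have $c=q(w_{d-1})\in E$ and
\[ X\,q(w(X))-1=c\,P(X)\,P'(X) \]
with $P'$ monic of degree $d-1$. In $S'=R[X]/(P')=R[x']$ we get $x'q(w(x'))=1$, and $b(w(x'),m)$ is a unit because the resultant is. Thus $x'\in\Dsm(q_{S'})$, and $\rmN_{S'/R}(x')\in E^{[d-1]}$ by induction. Finally, setting $X=0$ gives $c\,\rmN_{S/R}(x)\,\rmN_{S'/R}(x')=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{kneb}}\label{kneb-proof}
Since $E^{[j]}\subset E^{[j+2]}$, we may assume that $M$ is free, necessarily of positive rank. We write $\rmN=\rmN_{S/R}$.
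\smallskip

{\em Rank $\le2$.} By \ref{lg}, $q$ takes a unit value $c$. In rank $1$ we have $a=cs^2$, so $\rmN(a)=c^d\,\rmN(s)^2\in\rmD(q)^{[d]}$. In rank $2$, the form $c^{-1}q$ is the norm of a free quadratic $R$--algebra $B$. So $a=c\,\rmN_{B_S/S}(\alpha)$ for a unit $\alpha$ of $B_S$, and $\rmN(a)=c^d\,\rmN_{B/R}\big(\rmN_{B_S/B}(\alpha)\big)\in\rmD(q)^{[d]}$.
\smallskip

{\em Rank $\ge3$, $a\in\Dsm(q_S)$.} Take $S'=R[x]$ and $n$ as in \ref{gen}. Then $x\in\Dsm(q_{S'})$, and $\rmN_{S'/R}(x)$ equals $\rmN(a)$ up to a square. By \ref{kneb-gen}, $\rmN(a)\in E^{[nd]}$. Here $n$ is odd, and $n=1$ in the situation of (b).
\smallskip

{\em Rank $\ge3$, $a=q_S(v)$ arbitrary.} By \ref{gen} we may assume that the residue fields of $S$ have at least $5$ elements; this does not change $S$ in the situation of (b). By \ref{qs}(c) and \ref{lg} there is a smooth $z\in M$ with $c=q(z)\in R\ti$. For $s\in S$ the vectors
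\[ v'=v+sz,\qquad v''=az+csv\qquad\text{satisfy}\qquad q(v'')=ac\,q(v'). \]
Over a residue field of $S$, there are at most two values of $s$ with $q(v')=0$, at most one with $v'$ not smooth, and at most one with $v''$ not smooth. So the polynomial $q(v')\,b(v',m')\,b(v'',m'')$ in $(s,m',m'')$ takes a unit value over the LG ring $S$. Then $q(v'),q(v'')\in\Dsm(q_S)$, and
\[ \rmN(a)=c^{-d}\,\rmN\big(q(v'')\big)\,\rmN\big(q(v')\big)^{-1}\in c^{-d}E^{[2nd]} \]
by the previous case. The factor $c^{-d}$ is a square if $d$ is even, and lies in $E$ if $d$ is odd. This proves (a) and (b). \qed

\end{document}
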